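\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Quasi-greedy bases and projections of functionals]{Quasi-greedy Markushevich bases and coordinate projections of functionals}
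\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B20, 11K38}
\keywords{quasi-greedy bases, almost greedy bases, duality, norming subspaces, vector balancing}

\begin{document}

\begin{abstract}
Berasategui proved that the dual basis of a $K$-quasi-greedy Markushevich basis spans a $K^{-1}$-norming subspace. We show that every functional of norm one is the weak$^*$ limit of finitely supported functionals, with norms asymptotically at most $K$, obtained by damping its own coefficients. If the basis is almost greedy, or the space has nontrivial type, coordinate projections suffice, with a larger constant. For almost greedy bases we find the optimal quantitative form: given a functional of norm one, any $m$ indices can be completed with at most $r$ others so that its projection has norm $O(\log(2+m/(r+1)))$.
\end{abstract}

\maketitle

\section{Introduction and background}

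Quasi-greedy bases go back to Konyagin and Temlyakov \cite{KT}. They are the bases $\XB=(\xx_n)_{n\in\NN}$ of a Banach space $\XX$ for which the expansion of each vector converges once its terms are sorted by the size of the coefficients. Wojtaszczyk \cite{Wo} developed the theory for Markushevich bases, where no order of summation is given in advance.

Without such an order, duality is harder to handle. If $\XB$ is a Schauder basis, each $f^*\in\XX^*$ is the weak$^*$ limit of its projections
\[
P_E^*(f^*)=\sum_{n\in E}f^*(\xx_n)\xx_n^*
\]
on the sets $E=\{1,\dots,m\}$, and this is why the dual basis $\XB^*=(\xx_n^*)_{n\in\NN}$ spans a norming subspace. If $\XB$ is quasi-greedy and bidemocratic, then $\XB^*$ is almost greedy by a theorem of Dilworth, Kalton, Kutzarova and Temlyakov \cite[Section 5]{DKKT}, and greedy sets of functionals can take the place of the intervals. In general, not even an almost greedy basis has a quasi-greedy dual. Nevertheless, answering a question from \cite{AABW}, Berasategui \cite[Theorem 3.4]{B} proved that the dual of every $K$-quasi-greedy basis spans a $K^{-1}$-norming subspace.

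That theorem can be read as an interpolation result. Given $f^*$ of norm one, $\epsilon>0$ and a finite set $A$, some finitely supported functional of norm at most $K+\epsilon$ has the same coefficients as $f^*$ on $A$. The theorem says nothing about the values of the other coefficients, or about their number. The aim of this paper is to control both.

For every $K$-quasi-greedy basis we show that the other coefficients can be taken to be $\theta_nf^*(\xx_n)$ with $0\le\theta_n\le1$. The constant is still $K+\epsilon$, and the size of the support is controlled (Theorem~\ref{thm:mult}). This recovers the norming theorem and extends it to all quotients of $\XX$ by coordinate subspaces.

Our main result, Theorem~\ref{thm:proj}, is that one can take $\theta_n\in\{0,1\}$, at the price of a larger constant, whenever $\XB$ is almost greedy or $\XX$ has nontrivial type. Thus each functional has an increasing sequence of finite sets that does for it what the intervals do in the Schauder case. For almost greedy bases we obtain, for every $r\ge0$, a set $E\supset A$ with
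\begin{equation}\label{eq:intro}
|E\setminus A|\le r\qquad\text{and}\qquad
\norm{P_E^*(f^*)}\le C\log\Big(2+\frac{|A|}{r+1}\Big)\norm{f^*}.
\end{equation}
At $r=0$ this is the logarithmic bound for coordinate projections of Dilworth, Kalton and Kutzarova \cite[Lemma 8.2]{DKK}. At $r=|A|$ it shows that a vector with $m$ nonzero coefficients is normed, up to a constant, by a functional with at most $2m$. The order of the bound is optimal in the whole range of $|A|$ and $r$. As far as we know, \eqref{eq:intro} is new even for Schauder bases.

Producing a multiplier with values in $[0,1]$ from a weak type inequality is a familiar idea in harmonic analysis; see Davie and {\O}ksendal \cite{DO}. We use a fixed point in place of the usual separation argument, which keeps the support small. To pass from multipliers to sets in the almost greedy case, we use a balancing lemma of Karingula and Lovett \cite{KL}, which comes from their simplification of the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}. We show that this lemma applies to most coordinates of any symmetric convex subset of the weak-$\ell_1$ ball, and we arrange the fixed point so that the remaining coordinates need no rounding.

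Section~\ref{sec:setting} fixes the notation and Section~\ref{sec:main} contains the theorems. In Section~\ref{sec:remarks} we prove that \eqref{eq:intro} is optimal and describe what is left open.

\section{General setting and notation}\label{sec:setting}

We let $\XX$ be a real or complex Banach space, and write $\langle\,\cdot\,\rangle$ for the linear span. We say that $\XX$ has \emph{nontrivial type} if it has Rademacher type $p$ for some $1<p\le2$.

\subsection{Sets and sequences}
We put $[N]=\{1,\dots,N\}$, and $\Ind_A$ is the indicator sequence of a set $A$. Given weights $\nu_n\ge0$, we write $\nu(A)=\sum_{n\in A}\nu_n$. The unit vectors of $\RR^N$ are $e_1,\dots,e_N$, its scalar product is $u\cdot y$, and $B_p$ is the unit ball of $\ell_p^N$. The non-increasing rearrangement of $(|y_n|)_n$ is $(y_i^\#)_i$. We use throughout the cutoff
\[
\psi(t)=\min\{1,\max\{t-1,0\}\},
\]
which vanishes for $t\le1$ and equals $1$ for $t\ge2$.

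\subsection{Fundamental minimal systems}
A \emph{system} is a sequence $\XB=(\xx_n)_{n\in\NN}$ with dense span in $\XX$ that has biorthogonal functionals $\XB^*=(\xx_n^*)_{n\in\NN}$. As is customary, we assume $\sup_n\norm{\xx_n^*}<\infty$. It is a \emph{Markushevich basis} if $\XB^*$ separates points. We will not need to assume this.

For $f\in\XX$, $f^*\in\XX^*$ and a finitely supported real sequence $\theta$, let
\[
M_\theta(f)=\sum_n\theta_n\xx_n^*(f)\xx_n,\qquad
M_\theta^*(f^*)=\sum_n\theta_nf^*(\xx_n)\xx_n^*,
\]
and let $P_A=M_{\Ind_A}$. The supports of $f$ and $f^*$ are those of $(\xx_n^*(f))_n$ and $(f^*(\xx_n))_n$. We denote by $Q_N$ the closed unit ball of $\langle\xx_1,\dots,\xx_N\rangle$, and set
\[
\Lambda(f,\lambda)=\{n:|\xx_n^*(f)|>\lambda\}.
\]
The size of a set $A\subset\NN$ will be measured by
\[
\varphi(A)=\sup\Big\{\Big\Vert\sum_{n\in S}a_n\xx_n\Big\Vert:
S\subset A\text{ finite},\ |a_n|\le1\Big\}.
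\]
This set function is monotone and subadditive. We put $\varphi_m=\sup_{|A|\le m}\varphi(A)$. Whenever a functional with $\norm{f^*}\le1$ has been fixed, we write
\[
\mu_n=|f^*(\xx_n)|,\qquad\text{so that}\qquad
\mu(A)\le\varphi(A)\quad\forall A\subset\NN.
\]

\subsection{Greedy-like properties}
A finite set $A$ is a \emph{greedy set} of $f$ if $|\xx_n^*(f)|\ge|\xx_k^*(f)|$ for all $n\in A$ and $k\notin A$. The system is \emph{$K$-quasi-greedy} if $\norm{P_A(f)}\le K\norm f$ for all such $f$ and $A$. In that case we set
\[
W=8K^2.
\]
The \emph{almost greedy} systems are exactly those that are quasi-greedy and superdemocratic \cite{DKKT,AABW}. Besides quasi-greediness, we only use that they have a constant $\Delta\ge1$ with
\begin{equation}\label{eq:dem}
\varphi_{|A|}\le\Delta\varphi(A)\qquad\text{for every finite }A\subset\NN.
\end{equation}

\section{Main results}\label{sec:main}

Quasi-greediness enters our proofs only through the following lemma. Its first part is standard (see \cite{Wo,DKKT}).

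\begin{lemma}\label{lem:qg}
Let $\XB$ be $K$-quasi-greedy. Let $f\in\langle\XB\rangle$ and $f^*\in\XX^*$ have norm at most one, and let $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item $\varphi(\Lambda(f,\lambda))\le W/\lambda$.
\item Suppose that $\psi(|\xx_n^*(f)|/\lambda)\le\theta_n\le1$ for all $n$, and that the first inequality is an equality outside a finite set $S$. Then
\[
|f^*(M_\theta(f))|\le K+2W\log\Big(1+\frac{2\lambda\mu(S)}{W}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a_n=\xx_n^*(f)$.

(i) Let $D=\Lambda(f,\lambda)$ and $g=\sum_{n\in D}(a_n/|a_n|)\xx_n$. Comparing coefficients,
\[
\lambda g=\int_0^1\big(P_D(f)-P_{\Lambda(f,\lambda/s)}(f)\big)\,ds,
\]
so $\norm g\le2K/\lambda$. Every subset of $D$ is a greedy set of $g$. By convexity, multiplying the coefficients of $g$ by numbers in $[0,1]$ gives a vector of norm at most $K\norm g$. Splitting scalars into the positive and negative parts of their real and imaginary parts, we get $\varphi(D)\le4K\norm g$.

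(ii) Let $\theta'_n=\psi(|a_n|/\lambda)$. Then $M_{\theta'}(f)=\int_1^2P_{\Lambda(f,s\lambda)}(f)\,ds$ has norm at most $K$. The difference $\theta_n-\theta'_n$ lies in $[0,1]$, and vanishes unless $n\in S$ and $|a_n|<2\lambda$. Hence, by (i),
\[
|f^*(M_{\theta-\theta'}(f))|
\le\int_0^{2\lambda}\mu(S\cap\Lambda(f,t))\,dt
\le\int_0^{2\lambda}\min\Big\{\mu(S),\frac Wt\Big\}\,dt.
\]
The last integrand is at most $2W\mu(S)/(W+t\mu(S))$, and integration gives the result.
\end{proof}

We also need the variational form of Brouwer's theorem, due to Hartman and Stampacchia \cite{HS}.

\begin{lemma}\label{lem:fixed}
Let $Q$ be a nonempty compact convex subset of a finite dimensional real vector space. Let $T_p$ be a linear functional depending continuously on $p\in Q$. Then there is $p\in Q$ such that $T_p(q)\le T_p(p)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Identify functionals with vectors by means of a scalar product, and let $\pi$ be the nearest point map onto $Q$. Any fixed point of $p\mapsto\pi(p+T_p)$ has the required property.
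\end{proof}

Our first theorem applies to all quasi-greedy systems.

\begin{theorem}\label{thm:mult}
Let $\XB$ be $K$-quasi-greedy, let $A\subset\NN$ be finite and nonempty, and let $s>0$. For every $f^*\in\XX^*$ there is a finitely supported $\theta\colon\NN\to[0,1]$ such that $\theta=1$ on $A$, $\varphi(\supp(\theta)\setminus A)\le s$, and
\[
\norm{M_\theta^*(f^*)}\le
\Big(K+32K^2\log\Big(1+\frac{\varphi(A)}s\Big)\Big)\norm{f^*}.
\]
\end{theorem}

\begin{proof}
Assume $\norm{f^*}=1$ and put $\lambda=W/s$. For $f\in\langle\XB\rangle$, let
\[
\theta_n(f)=\max\{\Ind_A(n),\psi(|\xx_n^*(f)|/\lambda)\}.
\]
Apply Lemma~\ref{lem:fixed} on $Q_N$ to $T_f(g)=\re f^*(M_{\theta(f)}(g))$, and call the resulting point $f_N$. By Lemma~\ref{lem:qg}(ii) with $S=A$, every $g\in Q_N$ satisfies
\[
|f^*(M_{\theta(f_N)}(g))|\le T_{f_N}(f_N)
\le K+2W\log\Big(1+\frac{2\varphi(A)}s\Big)=:c.
\]

Let $\theta$ be the pointwise limit of a subsequence of $(\theta(f_N))_N$. Then $\theta=1$ on $A$. Each finite subset of $D=\supp(\theta)\setminus A$ lies in some $\Lambda(f_N,\lambda)$, so $\varphi(D)\le s$. In particular $\mu(A\cup D)<\infty$, and the series $\sum_n\theta_nf^*(\xx_n)\xx_n^*$ converges absolutely. Passing to the limit for each fixed $g\in\langle\XB\rangle$, we see that its sum has norm at most $c$. Since
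\[
c<K+4W\log(1+\varphi(A)/s),
\]
any sufficiently long partial sum has the required properties.
\end{proof}

The case $I=\emptyset$ of the next corollary is the norming theorem of \cite{B} for quasi-greedy bases, with the same constant.

\begin{corollary}\label{cor:quotient}
Let $\XB$ be $K$-quasi-greedy. For each $f^*\in\XX^*$ there are finitely supported $\theta^j\colon\NN\to[0,1]$ such that $M_{\theta^j}^*(f^*)\to f^*$ weak$^*$ and
\[
\limsup_j\norm{M_{\theta^j}^*(f^*)}\le K\norm{f^*}.
\]
Consequently, for every $I\subset\NN$ and $f\in\XX$,
\[
\dist(f,\langle\xx_n:n\in I\rangle)\le
K\sup\{|g^*(f)|:g^*\in\langle\xx_n^*:n\notin I\rangle,\ \norm{g^*}\le1\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:mult} with $A=[j]$ and $s=j\varphi(A)$. The resulting sequence is bounded and converges to $f^*$ on $\langle\XB\rangle$, hence on $\XX$. For the last assertion, start with a functional of norm at most one that vanishes on $\{\xx_n:n\in I\}$ and whose value at $f$ is the distance in question.
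\end{proof}

We now turn to the replacement of multipliers by projections, which is a rounding problem. Given a nonempty compact convex symmetric set $U\subset\RR^N$, put
\[
|y|_U=\max_{u\in U}u\cdot y.
\]
We call $G\subset[N]$ \emph{$R$-balanced} if every $S\subset G$ admits signs $\varepsilon_n=\pm1$ with $|\sum_{n\in S}\varepsilon_ne_n|_U\le R$. The next lemma is due to Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{lemma}\label{lem:round}
Let $\theta\in[0,1]^N$, and suppose that $\{n:0<\theta_n<1\}$ is $R$-balanced. Then there is a set $E$ with $\{n:\theta_n=1\}\subset E\subset\supp(\theta)$ and $|\Ind_E-\theta|_U\le R$.
\end{lemma}

\begin{proof}
Approximating the fractional coordinates, we may assume that $\theta\in2^{-j}\mathbb Z^N$ for some $j\ge1$. Let $S$ be the set where $2^j\theta_n$ is odd, and choose signs for $S$. Adding $2^{-j}\sum_{n\in S}\varepsilon_ne_n$ moves $\theta$ into $2^{1-j}\mathbb Z^N\cap[0,1]^N$. It costs at most $2^{-j}R$ and does not change the integer coordinates. Repeat until $j=0$.
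\end{proof}

We cannot expect all of $[N]$ to be balanced with a constant independent of $N$. It will be enough that most of every set be balanced, provided that this is witnessed by a convex family.

\begin{definition}\label{def:B}
Let $\nu_1,\dots,\nu_N\ge0$. We say that $U$ has \emph{Property $B(\nu,R)$} if there is a nonempty compact convex set $\cB\subset[0,2]^N$ such that:
\begin{enumerate}[\rm(a)]
\item for each $b\in\cB$, the set $\{n:b_n<2/3\}$ is $R$-balanced;
\item for each $F\subset[N]$, some $b\in\cB$ satisfies $\sum_{n\in F}\nu_nb_n\le\nu(F)/12$.
\end{enumerate}
\end{definition}

For a fixed functional with $\norm{f^*}\le1$, the relevant sets are
\begin{equation}\label{eq:UN}
U_N=\{u(f):f\in Q_N\},\qquad
u(f)=\big(\re(\xx_n^*(f)f^*(\xx_n))\big)_{n\in[N]}.
\end{equation}
Note that $|y|_{U_N}$ is the norm of $M_y^*(f^*)$ on $\langle\xx_1,\dots,\xx_N\rangle$. Under a type hypothesis, Property $B$ follows from the argument behind the Nikishin--Maurey factorization theorem (see \cite[Chapter III.H]{WoBook}).

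\begin{lemma}\label{lem:type}
Suppose that $\XB$ is $K$-quasi-greedy and $\XX$ has nontrivial type. Then $U_N$ has Property $B(\mu,R)$, where $R$ depends only on $K$ and $\XX$.
\end{lemma}

\begin{proof}
Let $(c_i)$ be independent standard real Cauchy variables. There is $\tau=\tau(\XX)$ such that every finite family with $\sum_i\norm{g_i}\le1$ satisfies
\begin{equation}\label{eq:cauchy}
\mathbb P\Big(\Big\Vert\sum_ic_ig_i\Big\Vert>\tau\Big)\le\frac14.
\end{equation}
Indeed, the probability that $\norm{c_ig_i}>8$ for some $i$ is at most $1/8$. If we discard the terms for which this happens, the sum has $p$-th moment at most $T^p8^{p-1}/(p-1)$, where $T$ is the type $p$ constant of $\XX$. Markov's inequality now gives \eqref{eq:cauchy}.

Let $V=\conv\{(|u_n|)_n:u\in U_N\}$. Fix $t>0$ and $v\in V$, say $v_n=\sum_i\alpha_i|u_n(f_i)|$ with $f_i\in Q_N$, $\alpha_i\ge0$ and $\sum_i\alpha_i=1$. Put
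\[
H=\{n:v_n>t\mu_n\},\qquad g=\sum_i\alpha_ic_if_i.
\]
The variable $u_n(g)$ is distributed as $v_nc_1$, and $|u_n(g)|\le\mu_n|\xx_n^*(g)|$. So each $n\in H$ belongs to $\Lambda(g,t)$ with probability at least $1/2$. By \eqref{eq:cauchy} and Lemma~\ref{lem:qg}(i),
\[
\frac{\mu(H)}4\le
\mathbb E\big[\mu(\Lambda(g,t))\Ind_{\{\norm g\le\tau\}}\big]
\le\frac{\tau W}t.
\]

Set $R_0=48\tau W$ and
\[
\cB=\Big\{b\in[0,1]^N:\sum_n(1-b_n)v_n\le R_0\quad\forall v\in V\Big\}.
\]
Condition (a) holds with $R=3R_0$, for any choice of signs. To check (b) we may assume $\mu(F)>0$. Let $\cB'$ be the set of $b\in[0,1]^N$ with $\sum_{n\in F}\mu_nb_n\le\mu(F)/12$. Given $v\in V$, take $t=R_0/\mu(F)$ above. Then $b=1-\Ind_{F\setminus H}$ belongs to $\cB'$ and satisfies $\sum_n(1-b_n)v_n\le R_0$. By the minimax theorem, a single $b\in\cB'$ satisfies this inequality for all $v\in V$.
\end{proof}

For almost greedy bases in arbitrary spaces we have to exploit cancellation between signs. We use \cite[Lemma 1.4]{KL}, and reproduce its short proof for completeness. For a finitely supported probability $\rho$ on $\RR^d$, let $\bar\rho$ be its mean and put
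\[
\omega(\rho,v)=\sum_y|\rho(y+6v)-\rho(y)|.
\]

\begin{lemma}[Karingula and Lovett]\label{lem:KL}
If $\omega(\rho,v_i)\le2/3$ for $1\le i\le k$, there are signs such that $\bar\rho+\sum_{i=1}^k\varepsilon_iv_i\in\conv(\supp\rho)$.
\end{lemma}

\begin{proof}
We use induction on $k$, in all dimensions at once. The case $k=0$ is clear. Let $v=v_k$, and define a probability $\rho'$ on $\RR^d\times\{0,1\}$ by
\begin{align*}
\rho'(y,0)&=\tfrac12\max\{\rho(y+3v),\rho(y-3v)\},\\
\rho'(y,1)&=\tfrac12\min\{\rho(y+3v),\rho(y-3v)\}.
\end{align*}
Its mean is $(\bar\rho,\beta)$, where $\beta=\frac12-\frac14\omega(\rho,v)\in[\frac13,\frac12]$. Sorting pairs of numbers does not increase their $\ell_1$ distance, so $\omega(\rho',(v_i,0))\le\omega(\rho,v_i)$. By induction, there is a point $y=\bar\rho+\sum_{i<k}\varepsilon_iv_i$ with $(y,\beta)\in\conv(\supp\rho')$.

Let $Q=\conv(\supp\rho)$. We can write $y=\beta y_1+(1-\beta)y_0$, where both points $y_1\pm3v$ lie in $Q$, and $y_0+av\in Q$ for some $|a|\le3$. Hence $y+sv\in Q$ whenever $|s-(1-\beta)a|\le3\beta$. As $|(1-\beta)a|\le2$ and $3\beta\ge1$, this holds for $s=1$ or for $s=-1$.
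\end{proof}

In the next three lemmas, $U\subset\RR^N$ is a nonempty compact convex symmetric set such that
\begin{equation}\label{eq:weak}
u_i^\#\le\frac1i\qquad\forall u\in U,\ i\in[N],
\end{equation}
and $L=\{y:|y|_U\le1\}$. Within these lemmas $C,C_0,C_1,\dots$ are absolute constants, and $C$ may change from line to line. We first estimate the standard Gaussian measure $\gamma$ of the dilates of $L$. The passage from coverings to Gaussian measure is classical (cf.\ \cite{KuL}).

\begin{lemma}\label{lem:gauss}
For every $r\ge1$, $\gamma(C_0rL)\ge\exp(-C_0N/r^4)$.
\end{lemma}

\begin{proof}
By \eqref{eq:weak}, $B_2\subset2L$. Also, for $a,c>0$,
\begin{equation}\label{eq:split}
u\cdot y\le a\norm u_2+c\quad\forall u\in U
\qquad\Longrightarrow\qquad y\in aB_2+cL,
\end{equation}
because the minimax theorem gives
\[
\min_{h\in aB_2}|y-h|_U=\max_{u\in U}(u\cdot y-a\norm u_2).
\]

We claim that, for $k\in[N]$, the ball $B_2$ can be covered by at most $\exp(C\sqrt{kN})$ translates of $Ck^{-1/2}L$. Given $y\in B_2$, write $y=y'+y''$, where $y'$ keeps the $d=\min\{16k,N\}$ coordinates of largest modulus. Then $\norm{y''}_\infty\le1/(4\sqrt k)$. Separating the $k$ largest coordinates of $u\in U$ from the others, we get
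\[
u\cdot y''\le\frac14\norm u_2+\Big(\sum_{i>k}i^{-2}\Big)^{1/2}
\le\frac14\norm u_2+k^{-1/2}.
\]
The vectors of $B_2$ with at most $d$ nonzero coordinates have a Euclidean $\frac14$-net $S_k$ with $|S_k|\le\binom Nd9^d\le\exp(C\sqrt{kN})$. By \eqref{eq:split},
\[
B_2\subset S_k+\tfrac12B_2+k^{-1/2}L.
\]
Choose $J$ with $2^{J-1}\le k<2^J$. Iterating this inclusion with the parameters $k_j=\lceil2^{-j}k\rceil$, $0\le j<J$, gives
\[
B_2\subset\sum_{j<J}2^{-j}S_{k_j}
+\Big(2^{1-J}+\sum_{j<J}2^{-j}k_j^{-1/2}\Big)L.
\]
Since $2^{-j}k\le k_j\le2^{1-j}k$, the coefficient of $L$ is at most $Ck^{-1/2}$, and $\sum_j\sqrt{k_j}\le C\sqrt k$. The claim follows.

Let $g$ be a standard Gaussian vector, so that $\mathbb E\norm g_8^8=105N$. With probability at least $1/2$ we have $\norm g_8\le2N^{1/8}$, and then $g_i^\#\le2(N/i)^{1/8}$ for all $i$. In that event, every $u\in U$ satisfies
\[
u\cdot g\le\norm u_2\Big(\sum_{i\le k}(g_i^\#)^2\Big)^{1/2}
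+\sum_{i>k}\frac{g_i^\#}i
\le C\Big(\frac Nk\Big)^{1/8}\big(\sqrt k\norm u_2+1\big).
\]
By \eqref{eq:split} and the claim, a set of Gaussian measure at least $1/2$ is covered by $\exp(C\sqrt{kN})$ translates of $C(N/k)^{1/8}L$. Translation does not increase the Gaussian measure of a symmetric convex set \cite{An}. Therefore
\[
\gamma\big(C(N/k)^{1/8}L\big)\ge\tfrac12\exp(-C\sqrt{kN}).
\]
If $r^8\le N$, the lemma follows by taking $k=\lceil N/r^8\rceil$; the factor $1/2$ is absorbed because $N/r^4\ge1$.

If $r^8>N$, we use $|g|_U\le\norm g_8\sum_ii^{-9/8}\le9\norm g_8$. Markov's inequality gives
\[
\gamma(18rL)\ge1-\frac N{2r^8}\ge\exp(-N/r^8).\qedhere
\]
\end{proof}

Next we turn this estimate into a probability that is almost invariant in most coordinate directions. We obtain it by squaring an eigenfunction, an idea used by Smirnov and Vershynin (see the account in \cite[Section 1.2]{GFL}). The eigenvalue is estimated through L\'evy's midpoint construction of Brownian motion.

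\begin{lemma}\label{lem:density}
There is a finitely supported probability $\rho$ on $C_3L$ such that $\sum_{n=1}^N\omega(\rho,e_n)\le N/12$.
\end{lemma}

\begin{proof}
The set $\frac14(U+B_1)$ also satisfies \eqref{eq:weak}, and its polar is contained in $4L\cap[-4,4]^N$. So we may assume that $L\subset[-4,4]^N$.

Let $p_t$ be the centered Gaussian density with covariance $t$ times the identity. For a convex body $D$, let $q(D,t)$ be the norm of the operator on $L_2(D)$ with kernel $p_t(y-y')$. This operator is compact and positive semidefinite. We have
\[
p_{t/2}(y-z)\,p_{t/2}(z-y')=p_t(y-y')\,p_{t/4}\Big(z-\frac{y+y'}2\Big).
\]
Let $y,y'\in D$ and $a>0$, and integrate over $z\in D+aL$. Since $(y+y')/2\in D$, the integral is at least $p_t(y-y')\gamma(2at^{-1/2}L)$. All the kernels are nonnegative, so
\begin{equation}\label{eq:mid}
q(D+aL,t/2)^2\ge\gamma(2at^{-1/2}L)\,q(D,t).
\end{equation}

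Put $D_0=C_0L$ and $D_{j+1}=D_j+C_02^{-j/8}L$. These sets all lie in $C_1L$. Let $\ell_j=-2^j\log q(D_j,2^{-j})$. By \eqref{eq:mid} and Lemma~\ref{lem:gauss} with $r=2^{3j/8}$,
\[
\ell_{j+1}\le\ell_j+C_0N2^{-j/2}.
\]
The set $D_0$ has volume at least $\gamma(D_0)\ge e^{-C_0N}$ and diameter at most $8C_0\sqrt N$. Testing with a constant function gives $\ell_0\le CN$. Hence $\ell_j\le C_2N$ for every $j$.

Fix $\delta=1/(48\sqrt{C_2})$, and choose $j$ so that $t=2^{-j}\le\delta^2/(2N)$. Let $h$ be a real normalized eigenfunction for the eigenvalue $q(D_j,t)\ge1-C_2Nt$, extended by zero to $\RR^N$. By Plancherel's theorem, for the unitary Fourier transform,
\[
\int\big(1-e^{-t\norm\xi_2^2/2}\big)|\widehat h(\xi)|^2\,d\xi\le C_2Nt.
\]
On the other hand, by the choice of $t$,
\[
\sum_{n=1}^N|e^{i\delta\xi_n}-1|^2
\le\min\{\delta^2\norm\xi_2^2,4N\}
\le\frac{4\delta^2}t\big(1-e^{-t\norm\xi_2^2/2}\big).
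\]
Thus $\sum_n\norm{h(\cdot+\delta e_n)-h}_2^2\le4C_2\delta^2N$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_n\norm{h^2(\cdot+\delta e_n)-h^2}_1
\le2\sum_n\norm{h(\cdot+\delta e_n)-h}_2
\le4\delta\sqrt{C_2}\,N=\frac N{12}.
\]

Take a random vector with density $h^2$ and multiply it by $6/\delta$. Then round each coordinate down to a multiple of $1/M$, where $M\ge2\sqrt N$ is an integer, and let $\rho$ be the resulting law. Rounding commutes with integer translations and does not increase total variation distances, so $\sum_n\omega(\rho,e_n)\le N/12$. Since $B_2\subset2L$, the support of $\rho$ is a finite subset of $(6C_1/\delta+1)L$.
\end{proof}

\begin{lemma}\label{lem:weak}
The set $U$ has Property $B(\nu,2C_3)$ for the weights $\nu_n=1$.
\end{lemma}

\begin{proof}
Consider the vectors $b\in[0,2]^N$ for which some finitely supported probability $\rho$ on $C_3L$ satisfies $\omega(\rho,e_n)\le b_n$ for all $n$. They form a convex set, since $\omega$ is convex in $\rho$. Let $\cB$ be its closure.

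Let $b\in\cB$ and $S\subset\{n:b_n<2/3\}$. As the inequalities are strict, there is such a $\rho$ with $\omega(\rho,e_n)\le2/3$ for all $n\in S$. By Lemma~\ref{lem:KL}, some signed sum $\sum_{n\in S}\varepsilon_ne_n$ lies in $C_3L-\bar\rho\subset2C_3L$. This proves (a).

For $F\ne\emptyset$, the coordinate projection of $U$ on $\RR^F$ satisfies \eqref{eq:weak}, and its polar is $L\cap\RR^F$. Apply Lemma~\ref{lem:density} in $\RR^F$ and regard $\rho$ as a probability on $\RR^N$. Then $b_n=\omega(\rho,e_n)$ satisfies (b).
\end{proof}

We can now prove the main theorem. The multiplier must avoid fractional values on the coordinates that cannot be balanced, but those coordinates depend in turn on the multiplier. We therefore choose both through one fixed point.

\begin{theorem}\label{thm:proj}
Let $\XB$ be a $K$-quasi-greedy system for $\XX$. Let $f^*\in\XX^*$ with $\norm{f^*}\le1$, and let $A\subset\NN$ be finite.
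\begin{enumerate}[\rm(i)]
\item If $\XB$ is almost greedy, then for every integer $r\ge0$ there is $E\supset A$ such that
\[
|E\setminus A|\le r\qquad\text{and}\qquad
\norm{P_E^*(f^*)}\le C\log\Big(2+\frac{|A|}{r+1}\Big),
\]
where $C$ depends only on $K$ and $\Delta$.
\item If $\XX$ has nontrivial type, then for every $s>0$ there is a finite set $E\supset A$ such that
\[
\mu(E\setminus A)\le s\qquad\text{and}\qquad
\norm{P_E^*(f^*)}\le C\log\Big(2+\frac{\mu(A)}s\Big),
\]
where $C$ depends only on $K$ and $\XX$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the parameters.} We choose weights $\nu$ and numbers $\kappa\ge0$ and $\lambda,R>0$ such that, for every $N$, the set $U_N$ in \eqref{eq:UN} has Property $B(\nu,R)$ and
\begin{equation}\label{eq:budget}
\nu(\Lambda(f,\lambda))\le\kappa\qquad\forall f\in Q_N.
\end{equation}
In case (ii), take $\nu=\mu$, $\kappa=s/2$ and $\lambda=W/\kappa$, and use Lemmas~\ref{lem:qg}(i) and~\ref{lem:type}.

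In case (i), take
\[
\nu_n=1,\qquad\kappa=\lfloor r/2\rfloor,\qquad
k=\kappa+1,\qquad\lambda=\Delta W/\varphi_k.
\]
Let $f\in Q_N$ have coefficients $(a_n)$. If $0<t<a_i^\#$, then $|\Lambda(f,t)|\ge i$, so $\varphi_i\le\Delta W/t$ by \eqref{eq:dem} and Lemma~\ref{lem:qg}(i). Hence $a_i^\#\le\Delta W/\varphi_i$, and $i=k$ gives \eqref{eq:budget}. Moreover, the $i$-th largest of $\mu_1,\dots,\mu_N$ is at most $\varphi_i/i$. So at most $2i-2$ coordinates of $u(f)$ exceed $\Delta W/i$ in modulus. It follows that $U_N/(2\Delta W)$ satisfies \eqref{eq:weak}, and Lemma~\ref{lem:weak} allows us to take $R=4C_3\Delta W$.

\emph{Step 2: the fixed point.} Fix $N$ with $A\subset[N]$. Let $\cB$ be given by Definition~\ref{def:B} for $U_N$, and let
\[
Z=\Big\{z\in[0,12]^N:\sum_n\nu_nz_n\le\kappa\Big\}.
\]
For $p=(f,z,b)\in Q_N\times Z\times\cB$ and $n\in[N]$, put
\begin{gather*}
t_n=\max\{|\xx_n^*(f)|/\lambda,\,z_n\},\qquad w_n=\psi(t_n),\\
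\theta_n=\max\{\Ind_A(n),\psi(t_n/2)\}.
\end{gather*}
These quantities depend continuously on $p$. So does the real linear functional
\[
T_p(f',z',b')=\re f^*(M_\theta(f'))
+\sum_n(6w_nb_n-z_n)z_n'-\sum_n\nu_nw_nb_n'.
\]
From now on, $p=(f,z,b)$ is a point given by Lemma~\ref{lem:fixed}. Since the domain is a product, each of the three terms of $T_p$ is maximized at the corresponding component of $p$.

Let $F=\{n:t_n>1\}=\supp(w)$. By \eqref{eq:budget} and the definition of $Z$, we have $\nu(F)\le2\kappa$. Maximality of the third term and Definition~\ref{def:B}(b) give
\[
\sum_n\nu_nw_nb_n\le\nu(F)/12\le\kappa/6.
\]
Thus $z'=(6w_nb_n)_n$ belongs to $Z$. Testing the second term with this $z'$ yields $\norm{z'-z}_2^2\le0$, that is,
\[
z_n=6w_nb_n\qquad\forall n\in[N].
\]
If $0<\theta_n<1$, then $2<t_n<4$. Hence $w_n=1$ and $6b_n=z_n<4$. By Definition~\ref{def:B}(a), the set $\{n:0<\theta_n<1\}$ is $R$-balanced.

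Finally, $\theta$ is supported in $A\cup F$, and $\theta_n\ge\psi(|\xx_n^*(f)|/(2\lambda))$ for all $n$. Maximality of the first term and Lemma~\ref{lem:qg}(ii), applied with $2\lambda$ and $S=A\cup F$, give
\[
|\theta|_{U_N}=\re f^*(M_\theta(f))
\le K+2W\log\Big(1+\frac{4\lambda\mu(A\cup F)}W\Big).
\]
In case (i), $\mu(A\cup F)\le\varphi_{|A|+2k}\le(3+|A|/k)\varphi_k$ and $k\ge(r+1)/2$. In case (ii), $\mu(A\cup F)\le\mu(A)+s$. Therefore $|\theta|_{U_N}\le K+2W\log(1+\eta)$, where
\[
\eta=4\Delta\Big(3+\frac{2|A|}{r+1}\Big)\ \text{ in (i)},\qquad
\eta=8\Big(1+\frac{\mu(A)}s\Big)\ \text{ in (ii)}.
\]

\emph{Step 3: rounding and passing to the limit.} Lemma~\ref{lem:round} gives a set $E_N$ with $A\subset E_N\subset A\cup F$ and
\[
|\Ind_{E_N}|_{U_N}\le c:=R+K+2W\log(1+\eta).
\]
Neither $c$ nor the bound $\nu(E_N\setminus A)\le2\kappa$ depends on $N$. Along a subsequence, $\Ind_{E_N}$ converges pointwise to some $\Ind_E$. Then $A\subset E$, $\nu(E\setminus A)\le2\kappa$, and
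\[
\Big|\sum_{n\in E}f^*(\xx_n)\xx_n^*(g)\Big|\le c\norm g
\qquad\forall g\in\langle\XB\rangle.
\]
This proves (i). In case (ii) the set $E$ might be infinite, but $\mu(E)<\infty$. So $\sum_{n\in E}f^*(\xx_n)\xx_n^*$ converges absolutely, and a sufficiently long initial part of $E$ gives the bound $c+1$.
\end{proof}

We end the section with the consequences for the dual basis. Part (i) below says that the expansion of each functional converges after a permutation and a bracketing that depend on the functional.

\begin{corollary}\label{cor:dual}
Let $\XB$ be almost greedy, or let $\XB$ be quasi-greedy and $\XX$ have nontrivial type. There is a constant $C$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For each $f^*\in\XX^*$ there are finite sets $E_1\subset E_2\subset\cdots$ with union $\NN$ such that $\sup_j\Vert P_{E_j}^*(f^*)\Vert\le C\norm{f^*}$ and
\[
f^*(f)=\lim_j\sum_{n\in E_j}f^*(\xx_n)\xx_n^*(f)\qquad\forall f\in\XX.
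\]
If $f^*\in\overline{\langle\XB^*\rangle}$, they can be chosen so that $P_{E_j}^*(f^*)\to f^*$ in norm.
\item If $\XB$ is almost greedy, then for each $f^*\in\XX^*$ and each finite $A$ there is $E\supset A$ with $|E|\le2|A|$ and
\[
\norm{f^*-P_E^*(f^*)}\le C\dist(f^*,\langle\xx_n^*:n\in A\rangle).
\]
\item If $\XB$ is almost greedy, then for each $f\in\langle\XB\rangle$ there is $g^*\in\langle\XB^*\rangle$ with
\[
g^*(f)=\norm f,\qquad\norm{g^*}\le C,\qquad|\supp(g^*)|\le2|\supp(f)|.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Take $r=|A|$ or $s=\mu(A)+1$ in Theorem~\ref{thm:proj}. We obtain a constant $C'$ such that every $h^*\in\XX^*$ and every finite $A$ admit a finite $E\supset A$ with $\norm{P_E^*(h^*)}\le C'\norm{h^*}$. In the almost greedy case, $|E|\le2|A|$.

The first assertion of (i) follows by taking $h^*=f^*$ and $A=E_{j-1}\cup[j]$, starting from $E_0=\emptyset$. If $g^*$ is supported in $A$ and we take $h^*=f^*-g^*$ instead, then
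\[
\norm{f^*-P_E^*(f^*)}=\norm{h^*-P_E^*(h^*)}\le(1+C')\norm{f^*-g^*}.
\]
This proves (ii). It also gives the second assertion of (i): choose $g_j^*\in\langle\XB^*\rangle$ with $\Vert f^*-g_j^*\Vert\le\norm{f^*}/j$, and let $A=E_{j-1}\cup[j]\cup\supp(g_j^*)$.

For (iii), let $A=\supp(f)$, choose $h^*$ of norm one with $h^*(f)=\norm f$, and put $g^*=P_E^*(h^*)$.
\end{proof}

\section{Some remarks on optimality}\label{sec:remarks}

The bound in Theorem~\ref{thm:proj}(i) cannot be improved for any relation between $|A|$ and $r$, even if arbitrary coefficients are allowed outside $A$. For $r\ge|A|$ the bound is a constant, so only $r<|A|$ needs attention. We adapt the known example for $r=0$, which is the Lindenstrauss basis (see \cite{GHO}).

\begin{proposition}\label{prop:sharp}
There are an almost greedy basis $\XB$ and a functional with $\norm{f^*}\le1$ that have the following property. For all integers $m>r\ge0$ there is a set $A$ with $|A|\le m$ such that
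\[
\norm{g^*}\ge\frac14\log_2\Big(1+\frac m{r+1}\Big)
\]
whenever $g^*(\xx_n)=f^*(\xx_n)$ for all $n\in A$ and $|\supp(g^*)\setminus A|\le r$.
\end{proposition}

\begin{proof}
The vectors $l_n=e_n-\frac12(e_{2n}+e_{2n+1})$, $n\in\NN$, form a quasi-greedy basic sequence in $\ell_1$, by a theorem of Dilworth and Mitra \cite{DM}. For a finite set $S$, at least $|S|$ of the numbers $2n$ and $2n+1$, $n\in S$, lie outside $S$. Hence
\[
\frac{|S|}2\le\Big\Vert\sum_{n\in S}\varepsilon_nl_n\Big\Vert\le2|S|
\]
for all scalars $\varepsilon_n$ of modulus one. Let $\XB$ be the union of countably many copies of $(l_n)$, in the $\ell_1$-sum of their closed spans. It satisfies the same inequalities. It is also quasi-greedy, because a greedy set of a vector meets each copy in a greedy set of the corresponding component. So $\XB$ is almost greedy.

For $j\ge0$, put $I_j=\{2^j,\dots,2^{j+1}-1\}$ and $v_j=2^{-j}\Ind_{I_j}\in\ell_1$. Then
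\[
h_j:=2^{-j}\sum_{n\in I_j}l_n=v_j-v_{j+1}.
\]
Define $f^*$ on each copy by $f^*(e_n)=(-1)^j$ for $n\in I_j$, so that $f^*(h_j)=2(-1)^j$.

Let $J\ge1$ be the largest integer with $(r+1)(2^J-1)\le m$. Let $A$ consist of the sets $I_j$ with $j<J$ even, in each of the first $r+1$ copies. If $g^*$ is as in the statement, then in one of these copies it has no nonzero coefficient outside $A$. In that copy, the vector $h=\sum_{j<J}h_j=v_0-v_J$ has norm $2$, whereas $g^*(h)=2\lceil J/2\rceil\ge J$. By the maximality of $J$,
\[
\norm{g^*}\ge\frac J2\ge\frac{J+1}4
\ge\frac14\log_2\Big(1+\frac m{r+1}\Big).\qedhere
\]
\end{proof}

Quasi-greediness cannot be replaced by bidemocracy in our theorems, since there are bidemocratic Markushevich bases whose duals do not span a norming subspace \cite[Proposition 4.4]{B}. We have not considered the weaker forms of quasi-greediness treated in \cite[Theorems 3.4 and 3.8]{B}.

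One case of the projection theorem remains open. We do not know whether Corollary~\ref{cor:dual}(i) holds for a quasi-greedy basis that is not democratic when the space has only trivial type. For such bases we have obtained multipliers (Theorem~\ref{thm:mult}), but not projections.

\end{document}
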